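\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\graf}{\mathsf{\Gamma}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}

\title[Farber's conjecture below the stable range]{Farber's conjecture below the stable range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ordered configuration space of $k$ points in an arbitrary graph satisfies $\TC_r=r\cdot\cat$ whenever $r>k/2$ or $r\geq\cat$, unless it is a circle up to homotopy. No lower bound on $k$ is assumed. For each graph, this leaves only finitely many pairs $(k,r)$ at which maximality is in question, and it establishes the rationality conjecture of Farber--Oprea for these spaces. The argument works with top-dimensional twisted cohomology and requires no knowledge of the category. We also describe what prevents it from treating $r=2$ in general.
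\end{abstract}

\maketitle

\section{Introduction}

The states of $k$ distinguishable robots on a network $\graf$ form the configuration space
\[\Conf_k(\graf)=\{(x_1,\ldots,x_k)\in\graf^k: x_i\neq x_j\text{ for }i\neq j\}.\]
The difficulty of steering them through $r$ prescribed states is measured by the topological complexity $\TC_r$ of this space \cite{Farber03,Rudyak}, which is at most $r$ times its Lusternik--Schnirelmann category. One would like to know when this bound is attained.

Let $m(\graf)$ denote the number of essential vertices, that is, those of valence at least $3$. Farber conjectured that the bound is attained for $r=2$ in the \emph{stable range} $k\geq 2m(\graf)\geq4$, where the category is $m(\graf)$ \cite{Farber05}. Knudsen proved this for all $r$, first for planar graphs \cite{KnudsenPlanar} and then in general \cite{KnudsenStable}. Below the stable range, the answer has been found for special families, such as trees and banana graphs \cite{LRM,AGH}. See \cite{KnudsenSurvey} for a survey.

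The stable results rest on explicit tori whose dimension is that of the whole space. Below the stable range, such tori need not exist; for example, $\Conf_2(\mathsf{K}_5)$ has the homotopy type of a hyperbolic surface. We do not even have a formula for the category. Our result is that maximality can be proved without one.

\begin{theorem}\label{thm:main}
Let $\graf$ be a connected graph with $m(\graf)\geq1$, and let $k\geq1$ be such that $\Conf_k(\graf)$ is not homotopy equivalent to a circle. Write $d=\cat(\Conf_k(\graf))$. For $r\geq2$, we have
\[\TC_r(\Conf_k(\graf))=rd\]
provided that $r>k/2$ or $r\geq d$.
\end{theorem}

The first threshold is independent of the graph. Since $d\leq m(\graf)$, the second gives a threshold independent of the number of particles. Together with \cite{KnudsenStable}, the theorem confines any failure of maximality, circles aside, to the finite region $2r\leq k<2m(\graf)$.

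Farber--Oprea conjectured that, for a finite complex $X$, the series $\sum_{r\geq1}\TC_{r+1}(X)x^r$ has the form $P(x)/(1-x)^2$ for a polynomial $P$ with $P(1)=\cat(X)$ \cite{FarberOprea}. This statement is false in general \cite{FKS}, but it holds for right-angled Artin groups \cite{FarberOprea} and torsion-free hyperbolic groups \cite{HughesLi}.

\begin{corollary}\label{cor:rationality}
The Farber--Oprea conjecture holds for $\Conf_k(\graf)$ for every connected graph with $m(\graf)\geq1$ and every $k\geq1$.
\end{corollary}

The proof has two parts. The first is a lower bound for cube complexes mapping to a Salvetti complex (Theorem \ref{thm:linking}). The criterion of \cite{GLO,FarberOprea} asks for subgroups whose conjugates have trivial common intersection. Ours allows the subgroups to overlap, or even coincide, and imposes a condition on the support of a single cocycle instead. The second part produces such a cocycle (Proposition \ref{prop:two pins}). We restrict the permitted moves until any further restriction would lower the cohomological dimension. A top-dimensional class is then forced to live on the cubes where one chosen move takes place, and a dichotomy supplies a second forced move.

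Several ideas are borrowed. Permuting particles to put classes in general position goes back to \cite{Farber05} and is the orthogonality of \cite{AGH,KnudsenPlanar}. The equivariant approach to $\TC_r$ is that of \cite{FGLO,FarberOprea}, and it was applied to hyperbolic groups by studying isotropy in \cite{Dranishnikov,HughesLi}. Graph braid groups were embedded in right-angled Artin groups in \cite{CrispWiest}, and this embedding was brought to bear on topological complexity in \cite{JS}. Our use of deletion resembles the vertex explosion sequence of \cite{ADK} and Meshulam's argument for independence complexes \cite{Meshulam}.

We expect the equality of Theorem \ref{thm:main} to hold for every $r\geq2$, but we do not prove it in the range $2r\leq k<2d$. In particular, the case $r=2$ is not settled in general. Section \ref{section:few} discusses the difficulty.

\subsection{Conventions} Graphs are finite CW complexes of dimension $1$. Category and topological complexity are reduced, so both vanish on a point. We always take $r\geq2$. Cohomology is taken with local coefficients. For a group $K$ acting on a complex $T$, we write $H^*_K(T;N)$ for the cohomology of $(T\times EK)/K$ with coefficients in the $K$-module $N$.

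\section{Topological complexity}

For a path-connected space $X$, the number $\TC_r(X)$ is the least $n$ such that $X^r$ is a union of $n+1$ open sets, over each of which the map evaluating a path at $r$ equally spaced times has a section. We use the following standard facts.

\begin{theorem}[\cite{BGRT,EG,Stallings,Swan}]\label{thm:upper}
For a connected finite complex $X$, we have $\TC_r(X)\leq r\,\cat(X)$. If $X$ is aspherical, then $\cat(X)=\cd(\pi_1(X))$.
\end{theorem}

Our lower bounds come from the following setup. Fix a connected finite complex $X$, a homomorphism $\pi_1(X)\to A$, and maps $Z_s\to X$ from connected finite aspherical complexes, for $1\leq s\leq r$. Put $Z=\prod_s Z_s$ and $K=\pi_1(Z)$. After choosing paths to a basepoint of $X$, the group $K$ acts on the set
\[\Omega=A^r/\Delta,\]
where $\Delta$ is the diagonal subgroup. Let $\cP$ be the poset of \emph{nontrivial} subgroups of $K$ that are pointwise stabilizers of nonempty finite subsets of $\Omega$. The group $K$ acts on $\cP$ by conjugation.

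\begin{lemma}\label{lem:singular}
If a nonzero class $u\in H^q(K;N)$ has trivial image in $H_K^q(|\cP|;N)$, then $\TC_r(X)\geq q$.
\end{lemma}
\begin{proof}
Suppose that $\TC_r(X)<q$. A local section of the evaluation map induces a local section of the covering of $X^r$ with fiber $\pi_1(X)^r/\Delta$, hence of the associated covering with fiber $\Omega$. We pull back $q$ such sections to $Z$ and combine them with a partition of unity. The result is a $K$-map from the universal cover $\widetilde Z$ to the $q$-fold join $J=\Omega*\cdots*\Omega$. This map defines a section of $(J\times\widetilde Z)/K\to Z$, so $u$ has nonzero image in $H^q_K(J;N)$.

An element of $K$ preserving a simplex of $J$ fixes it pointwise. Let $J'\subseteq J$ be the subcomplex of simplices with nontrivial stabilizer. Sending a simplex to its stabilizer reverses order and therefore defines a $K$-map $J'\to|\cP|$. Thus $u$ vanishes in $H^q_K(J';N)$. The simplices outside $J'$ are freely permuted and have dimension less than $q$, so $H^q_K(J,J';N)=0$. It follows that $u$ vanishes in $H^q_K(J;N)$, a contradiction.
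\end{proof}

\section{Right-angled Artin groups}

Fix a finite set $\Lambda$ of \emph{labels}, equipped with a reflexive and symmetric relation called \emph{conflict}. Let $A$ be the group generated by $\Lambda$, subject to the relations that labels not in conflict commute. Write $S$ for the Salvetti complex of $A$ and $Y$ for its universal cover, a CAT(0) cube complex. The edges and hyperplanes of $Y$ carry labels, which are preserved by $A$, and the labels of crossing hyperplanes do not conflict. The \emph{labels} of a cube or subcomplex are those of its edges.

\begin{definition}
For $L\subseteq\Lambda$, let $L^\perp$ be the set of labels conflicting with no member of $L$. We say that $L$ is \emph{linked} if it is nonempty and connected under conflict, and $L^\perp=\varnothing$.
\end{definition}

Any set containing a linked set is linked. If $L$ is nonempty and not linked, then $L\cup L^\perp$ is disconnected, so it has no linked subset.

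Convex subcomplexes of $Y$ are understood to be nonempty. We recall three standard facts about them; see \cite{HaglundWise} and \cite[\S2]{BHS}.
\begin{enumerate}
\item A finite family of pairwise intersecting convex subcomplexes has a common vertex (the Helly property).
\item If $C$ and $C'$ are convex, then the gate projection of $C'$ to $C$ is a convex subcomplex of $C$. It is crossed by exactly those hyperplanes that cross both $C$ and $C'$, and it is preserved by any element preserving both.
\item Some edge path from $C$ to $C'$ crosses only hyperplanes separating them. Each such hyperplane crosses every hyperplane that crosses both $C$ and $C'$.
\end{enumerate}

\begin{lemma}\label{lem:support}
Let $H\leq A$ be nontrivial. Among the label sets of $H$-invariant convex subcomplexes there is a smallest, $L(H)$, and it is nonempty. Moreover, one can assign to each such $H$ an $H$-invariant convex subcomplex $P(H)$ so that the following hold.
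\begin{enumerate}
\item The labels of $P(H)$ lie in $L(H)\cup L(H)^\perp$.
\item $P(H)$ meets every $H$-invariant convex subcomplex.
\item $P(aHa^{-1})=aP(H)$ for all $a\in A$.
\end{enumerate}
If $L(H)$ is linked, then any two $H$-invariant convex subcomplexes meet.
\end{lemma}
\begin{proof}
Choose an invariant convex subcomplex $C$ whose label set $L$ is minimal. Since $A$ acts freely, $C$ is not a vertex, so $L\neq\varnothing$. If $C'$ is another invariant convex subcomplex, then its projection to $C$ is invariant and so has label set $L$. Thus $L$ is contained in the label set of $C'$, and we set $L(H)=L$.

It follows that, for any two invariant convex subcomplexes, every label in $L$ is carried by a hyperplane crossing both. The hyperplanes separating them therefore have labels in $L^\perp$. This proves the last assertion.

Let $P(H)$ be the component containing $C$ of the union of all cubes with labels in $L\cup L^\perp$. It is a translate of a standard subcomplex of $Y$, hence convex. It is invariant, and (1) is clear. Every invariant convex subcomplex is joined to $C$ by a path with labels in $L^\perp$, which gives (2). If such a subcomplex has label set $L$, then it lies in $P(H)$. Hence $P(H)$ does not depend on $C$, and (3) follows.
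\end{proof}

We call $H$ \emph{wide} if $L(H)$ is linked and \emph{narrow} otherwise. The set $L(H)$ is invariant under conjugation and increases with $H$, so a subgroup containing a wide subgroup is wide.

\begin{lemma}\label{lem:centralizer}
Let $H$ be wide with nontrivial centralizer. Then $H$ is infinite cyclic, and all nontrivial subgroups of $H$ have the same centralizer, which is infinite cyclic.
\end{lemma}
\begin{proof}
After conjugating, we may assume that $H$ centralizes a cyclically reduced element $z\neq1$. Let $L$ be the set of labels occurring in $z$, and let $L_1,\ldots,L_p$ be its components under conflict. By Servatius' theorem \cite{Servatius}, the centralizer of $z$ is
\[\langle z_1\rangle\times\cdots\times\langle z_p\rangle\times\langle L^\perp\rangle,\]
where $z_i$ is cyclically reduced and involves exactly the labels in $L_i$. Hence $L(H)\subseteq L\cup L^\perp$, which forces $L$ to be linked. The centralizer of $z$ is therefore $\langle z_1\rangle$, and it contains $H$.

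A nontrivial element of $H$ is a power of $z_1$, so the same theorem shows that its centralizer is infinite cyclic. This centralizer contains $z_1$ and centralizes $z$, so it equals $\langle z_1\rangle$.
\end{proof}

\section{Linking and lower bounds}

\begin{definition}
A \emph{labeled complex} is a compact cube complex equipped with a local isometry to $S$. A \emph{morphism} of labeled complexes is a cubical map over $S$.
\end{definition}

Each component of a labeled complex is aspherical, its fundamental group embeds in $A$, and its universal cover embeds in $Y$ as a convex subcomplex \cite{HaglundWise}. In particular, morphisms are injective on fundamental groups. If $Z$ is labeled and $L\subseteq\Lambda$, then the cubes with labels in $L$ form a labeled complex $Z_L$.

By the labels of a cube $\sigma_1\times\cdots\times\sigma_r$ in a product of labeled complexes, we mean the union of the label sets of the $\sigma_s$.

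\begin{theorem}\label{thm:linking}
Suppose that no label conflicts with all of $\Lambda$. Let $Z_s\to X$, for $1\leq s\leq r$, be morphisms of connected labeled complexes. Let $B\subseteq Z=\prod_s Z_s$ be the subcomplex of cubes whose label sets are not linked. If $q>r+1$ and some nonzero class $u\in H^q(Z;N)$ restricts to zero on $B$, then $\TC_r(X)\geq q$.
\end{theorem}
\begin{proof}
We apply Lemma \ref{lem:singular} to the inclusion $\pi_1(X)\to A$. Regard $K=\pi_1(Z)$ as a subgroup of $A^r$, preserving the convex subcomplex $\widetilde Z=\prod_s\widetilde Z_s\subseteq Y^r$. Write $\widetilde B\subseteq\widetilde Z$ for the preimage of $B$.

\emph{Step 1: the members of $\cP$.} Let $H\in\cP$ fix $\omega=(a_1,\ldots,a_r)\Delta$, and write $H_s$ for its $s$th projection. The subgroup $\bar H=a_s^{-1}H_sa_s$ is independent of $s$, and
\[H=\{(a_1ha_1^{-1},\ldots,a_rha_r^{-1}):h\in\bar H\}.\]
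The fixed points of $H$ in $\Omega$ are the cosets $(a_1,a_2z_2,\ldots,a_rz_r)\Delta$ with every $z_s$ in the centralizer of $\bar H$. Call $H$
\begin{itemize}
\item \emph{narrow} if $\bar H$ is narrow;
\item \emph{rigid} if $\bar H$ is wide with trivial centralizer;
\item \emph{axial} if $\bar H$ is wide with nontrivial centralizer.
\end{itemize}
These conditions do not depend on the choices made.

A rigid $H$ has a unique fixed point and is the stabilizer of that point, so it is maximal in $\cP$. If $H$ is axial and $H'\leq H$ lies in $\cP$, then $H$ and $H'$ have the same fixed points by Lemma \ref{lem:centralizer}. Since $H'$ is the pointwise stabilizer of some of these points, $H'=H$. Thus axial subgroups are minimal in $\cP$. A member of $\cP$ properly containing an axial subgroup is wide and not minimal, hence rigid.

Let $\cP_0\subseteq\cP$ consist of the narrow and rigid subgroups.

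\emph{Step 2: convex sets.} For $H\in\cP_0$, define
\[C(H)=\begin{cases}
\prod_s\big(P(H_s)\cap\widetilde Z_s\big)&\text{if $H$ is narrow,}\\[2pt]
\{(a_1y,\ldots,a_ry):y\in\bigcap_s a_s^{-1}\widetilde Z_s\}&\text{if $H$ is rigid,}
\end{cases}\]
where $(a_1,\ldots,a_r)\Delta$ is the fixed point in the second case. These sets are convex in the CAT(0) metric, and $C(\kappa H\kappa^{-1})=\kappa C(H)$ for $\kappa\in K$.

We claim that $C(H)\subseteq\widetilde B$. In the narrow case, all labels involved lie in $L(\bar H)\cup L(\bar H)^\perp$, which has no linked subset. In the rigid case, each point lies in a cube $a_1\sigma\times\cdots\times a_r\sigma$, no two distinct labels of which conflict. Such a label set is connected only if it is a singleton, and no singleton is linked, by hypothesis.

We also claim that $C(\tau):=\bigcap_{H\in\tau}C(H)$ is nonempty for every chain $\tau=(H^0<\cdots<H^p)$ in $\cP_0$. Choose a fixed point $(a_1,\ldots,a_r)\Delta$ of $H^p$, and use it to define all of the groups $\bar H^j$. By Lemma \ref{lem:support}, the subcomplexes $P(\bar H^j)$ meet one another, since $P(\bar H^j)$ is invariant under the smaller groups. They also meet each $a_s^{-1}\widetilde Z_s$, since the latter is invariant under $\bar H^p$.

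If $H^p$ is narrow, then so is every $H^j$, and the Helly property, applied separately for each $s$, proves the claim. If $H^p$ is rigid, then the other $H^j$ are narrow, and the subcomplexes $a_s^{-1}\widetilde Z_s$ meet one another because $\bar H^p$ is wide. The Helly property now gives a vertex $y$ common to all of the $P(\bar H^j)$ and $a_s^{-1}\widetilde Z_s$, and $(a_1y,\ldots,a_ry)\in C(\tau)$.

\emph{Step 3: vanishing on $\cP_0$.} To a simplex $\tau_0\subset\cdots\subset\tau_p$ of the barycentric subdivision of $|\cP_0|$, assign the contractible set $C(\tau_0)$. This assignment is equivariant, and the set assigned to a face is contained in the set assigned to the simplex. Since $K$ freely permutes the cells of $|\cP_0|\times\widetilde Z$, induction over orbits of cells produces a $K$-map
\[|\cP_0|\times\widetilde Z\longrightarrow\widetilde B\]
carried by this assignment. Its composite with the inclusion $\widetilde B\subseteq\widetilde Z$ is equivariantly homotopic to the projection, because the source is free and $\widetilde Z$ is contractible. As $u|_B=0$, the image of $u$ in $H^q_K(|\cP_0|;N)$ is zero.

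\emph{Step 4: axial subgroups.} By Step 1, a simplex of $|\cP|$ outside $|\cP_0|$ has dimension at most $1$. Its stabilizer normalizes an axial subgroup $H\cong\Z$. A subgroup of index at most $2$ in this stabilizer centralizes $H$, so it embeds in $\Z^r$ by Lemma \ref{lem:centralizer}. Since $K$ has finite cohomological dimension, the stabilizer has cohomological dimension at most $r$. The isotropy spectral sequence \cite[Ch.~VII]{Brown} gives
\[H^q_K(|\cP|,|\cP_0|;N)=0\qquad\text{for }q>r+1.\]
Together with Step 3, this shows that $u$ vanishes in $H^q_K(|\cP|;N)$, and Lemma \ref{lem:singular} applies.
\end{proof}

\section{Cubes and labels}\label{section:cubes}

We now fix a connected graph $\graf$ with $m(\graf)\geq1$. We smooth its bivalent vertices and delete its univalent vertices, which does not affect the homotopy type of its configuration spaces. The set $V$ of remaining vertices consists of the essential ones, and some edges may be half-open.

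Given a set of particles $I\subseteq\{1,\ldots,k\}$ and a subset $W\subseteq V$, we define a cube complex $X_I(W)$. A cube is an assignment to each particle of one of three states:
\begin{itemize}
\item \emph{resting} at a vertex of $W$;
\item \emph{moving} on a half-edge at a vertex of $W$;
\item \emph{stored} on an edge of $\graf$.
\end{itemize}
The particles stored on each edge are linearly ordered along it, and each vertex of $W$ is used by at most one resting or moving particle. The cube has one coordinate for each moving particle. At one end of this coordinate, the particle rests at the vertex. At the other, it is stored at the corresponding end of the edge.

The complex $X=X_{\{1,\ldots,k\}}(V)$ is the ordered \'Swi\k{a}tkowski complex. It is connected and homotopy equivalent to $\Conf_k(\graf)$; see \cite{Swiatkowski} and \cite[\S2.1]{ChettihL}. Its dimension is at most $\min\{k,m(\graf)\}$.

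Let $\Lambda$ be the set of pairs $(i,h)$, with $i$ a particle and $h$ a half-edge at a vertex of $V$. Two labels conflict if they have the same particle or if their half-edges are at the same vertex. We label each $1$-cube by its moving particle and half-edge, and we orient it away from the vertex. These data define a map $X_I(W)\to S$. The following is a version of the main observation of \cite{CrispWiest}.

\begin{lemma}
This map makes $X_I(W)$ a labeled complex.
\end{lemma}
\begin{proof}
Fix a $0$-cube. An incident $1$-cube labeled $(i,h)$ exists in one of two mutually exclusive situations. Either $i$ rests at the vertex of $h$, or that vertex is an unoccupied member of $W$ and $i$ is the stored particle nearest to it along $h$. In both situations the $1$-cube is unique. Incident $1$-cubes involving distinct particles and distinct vertices span a unique cube, obtained by setting all of these particles in motion. Hence each link embeds in the link of $S$ as a full subcomplex.
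\end{proof}

For the rest of this section and the next, we fix a field $\F$ and use local systems of $\F$-vector spaces.

\begin{definition}
A cohomology class of a labeled complex is \emph{pinned} by $T\subseteq\Lambda$ if it is represented by a cellular cocycle supported on cubes whose label sets contain $T$.
\end{definition}

Labels pinning a nonzero class occur together on a cube, so they have distinct particles and distinct vertices. By permuting the particles, we can turn a few pins into a linked set.

\begin{proposition}\label{prop:permute}
Let $Z\to X$ be a morphism from a connected labeled complex. Suppose that $Z$ has a nonzero class of degree $n\geq2$ pinned by $j$ labels. If $(r-1)j\geq k-1$, then $\TC_r(X)\geq rn$.
\end{proposition}
\begin{proof}
Since $n\geq2$, there are at least two particles and two essential vertices, so no label conflicts with all of $\Lambda$. Discarding pins if necessary, we may assume that $j\leq k-1$. Write the set of pins as $T=\{(i_1,h_1),\ldots,(i_j,h_j)\}$.

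Choose integers $1=b_1<\cdots<b_{j+1}=k$ with $b_{t+1}-b_t\leq r-1$ for each $t$, and set
\[p_{s,t}=\min\{b_t+s-1,\,b_{t+1}\}\qquad(1\leq s\leq r,\ 1\leq t\leq j).\]
For fixed $s$, these numbers increase strictly with $t$. There is therefore a permutation $\pi_s$ of the particles with $\pi_s(i_t)=p_{s,t}$ for all $t$. The union $\bigcup_s\pi_sT$ consists of the labels $(p,h_t)$ with $b_t\leq p\leq b_{t+1}$. Labels with the same $t$ conflict, consecutive values of $t$ share a particle, and every particle occurs. Thus this union is linked.

Let $Z_s$ be the complex $Z$, mapped to $X$ through $Z\to X\xrightarrow{\pi_s}X$ and relabeled accordingly. It has a nonzero class $c_s$ of degree $n$ pinned by $\pi_sT$. The cross product $c_1\times\cdots\times c_r$ is nonzero by the K\"unneth theorem over $\F$, since the complexes are finite. It is represented by a cocycle supported on cubes with linked label sets, so it vanishes on $B$. As $rn>r+1$, Theorem \ref{thm:linking} applies.
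\end{proof}

\section{Stars and pins}

For a labeled complex $Z$, let $\cd_\F(Z)$ be the largest $\F$-cohomological dimension of the fundamental group of a component. If there is a morphism $Z\to Z'$, then $\cd_\F(Z)\leq\cd_\F(Z')$. The goal of this section is the following result.

\begin{proposition}\label{prop:two pins}
If $\cd_\F(X)=d\geq2$, then there is a morphism $Z\to X$ from a connected labeled complex having a nonzero class of degree $d$ pinned by two labels.
\end{proposition}

The first pin comes from minimality.

\begin{lemma}\label{lem:one pin}
Let $Z'$ be a labeled complex with $\cd_\F(Z')\geq n\geq1$. There are a set $L\subseteq\Lambda$, a label $\ell\in L$, and a component of $Z'_L$ having a nonzero class of degree $n$ pinned by $\ell$.
\end{lemma}
\begin{proof}
Choose $L$ minimal subject to $\cd_\F(Z'_L)\geq n$. Some component $Z$ of $Z'_L$ has a nonzero class $c\in H^n(Z;N)$ for some local system $N$. Since $n\geq1$, the set $L$ contains a label $\ell$. By minimality, $c$ restricts to zero on $Z_{L\setminus\{\ell\}}$. It therefore lifts to the relative cohomology of this pair, whose cochains are exactly those supported on cubes with label $\ell$.
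\end{proof}

The same reasoning need not supply a second pin. When it fails, we will find two spare particles and a spare vertex, and we will use them as follows.

Given $v\in V$ and particles $i\neq i'$, choose three half-edges at $v$. Start with $i$ and $i'$ on two of them, and let the particles take turns passing through $v$ to the vacant one. After six turns they return to their starting positions. This familiar motion in a star traces out a cycle $O$ of twelve $1$-cubes. Consecutive $1$-cubes have distinct, conflicting labels, so $O$ is a labeled complex. A generator of $H^1(O;\F)$ is dual to any one $1$-cube, so it is pinned by a label.

\begin{lemma}\label{lem:star}
Put $I=\{1,\ldots,k\}\setminus\{i,i'\}$. The product $X_I(V\setminus\{v\})\times O$ is a labeled complex admitting a morphism to $X$.
\end{lemma}
\begin{proof}
No label of one factor conflicts with a label of the other, so the product is labeled. To define the morphism, superimpose the two cubes. Whenever $i$ or $i'$ is stored on one of the chosen half-edges, place it nearer to $v$ along that half-edge than any particle of $I$. Particles of $I$ never enter or leave an edge through $v$, so this rule is compatible with faces.
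\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:two pins}]
By Lemma \ref{lem:one pin}, a component $Z$ of some $X_L$ has a nonzero class $c\in H^d(Z;N)$ pinned by a label $\ell=(i,h)\in L$. Let $v$ be the vertex of $h$. Choose a particle $i'\neq i$, which is possible since $k\geq d\geq2$, and put
\[X'=X_I(V\setminus\{v\}),\qquad I=\{1,\ldots,k\}\setminus\{i,i'\}.\]

Suppose first that $\cd_\F(X')\geq d-1$. Since $d-1\geq1$, Lemma \ref{lem:one pin} gives a connected labeled complex $Z'\to X'$ with a nonzero class of degree $d-1$ pinned by one label. Its cross product with the generator of $H^1(O;\F)$ is a nonzero class of degree $d$ on $Z'\times O$, and this class is pinned by two labels. Lemma \ref{lem:star} supplies the morphism to $X$.

Suppose instead that $\cd_\F(X')\leq d-2$. Let $Q\subseteq Z$ be the subcomplex in which $i$ rests at $v$. Setting $i$ in motion along $h$ gives a bijection from the cubes of $Q$ to the cubes of $Z$ with label $\ell$. Up to signs, this bijection identifies $C^{*-1}(Q;N)$ with the subcomplex of $C^*(Z;N)$ supported on cubes with label $\ell$. Thus $c$ is the image of a class $c'\in H^{d-1}(Q;N)$.

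Let $R\subseteq Q$ be the subcomplex in which $i'$ is not moving. It is a union of components of the subcomplex of $Z$ in which neither $i$ nor $i'$ moves, so it is labeled. Forgetting these two particles defines a morphism $R\to X'$. Hence $\cd_\F(R)\leq d-2$, and $c'$ lifts to $H^{d-1}(Q,R;N)$.

Each cube of $Q$ outside $R$ has exactly one label of the form $(i',h')$, and every cube containing it has the same such label. The cochain complex of $(Q,R)$ therefore splits as a direct sum indexed by the half-edges $h'$. It follows that $c=\sum_{h'}c_{h'}$, where $c_{h'}\in H^d(Z;N)$ is pinned by $\{\ell,(i',h')\}$. At least one summand is nonzero.
\end{proof}

\section{Many waypoints}

We need one more ingredient, which handles the case of plentiful particles.

\begin{theorem}[{\cite[Thm.~3.1]{KnudsenStable}}]\label{thm:knudsen}
For a connected graph $\graf$ and $k\geq4$, we have $\TC_r(\Conf_k(\graf))\geq r\min\{\lfloor k/2\rfloor,m(\graf)\}$.
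\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $G=\pi_1(X)$. By Theorem \ref{thm:upper}, we have $d=\cd(G)$ and $\TC_r(X)\leq rd$. If $d=0$, there is nothing more to prove. If $d=1$, then $G$ is free \cite{Stallings}, and it is nonabelian by hypothesis. In this case $\TC_r(X)=r$, for example by \cite{HughesLi}.

Assume that $d\geq2$. If $k\geq2d$, then Theorem \ref{thm:knudsen} gives the lower bound, since $d\leq m(\graf)$. We may therefore assume that $k<2d$. Either hypothesis on $r$ now implies that $k\leq2r-1$.

We claim that $\cd_\F(X)=d$ for some field $\F$. Since $G$ has a finite classifying space, $D=H^d(G;\Z G)$ is a nonzero, finitely generated $\Z G$-module, and $H^d(G;\F G)\cong D\otimes\F$ \cite[Ch.~VIII]{Brown}. If $D\otimes\mathbb{Q}=0$, then finite generation implies that $D$ has finite exponent, so $D\otimes\F_p\neq0$ for some prime $p$. This proves the claim.

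Proposition \ref{prop:two pins} now provides a nonzero class of degree $d$ pinned by two labels. Since $2(r-1)\geq k-1$, Proposition \ref{prop:permute} gives $\TC_r(X)\geq rd$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rationality}]
The conjecture asserts precisely that $\TC_{r+1}-\TC_r=\cat$ for all large $r$. This follows from Theorem \ref{thm:main}, except in the case of a circle, where $\TC_r=r-1$.
\end{proof}

\section{Few waypoints}\label{section:few}

We close by examining the remaining range $2r\leq k<2d$. First, a threshold of the size appearing in Theorem \ref{thm:main} is a real feature of labeled complexes in general.

\begin{example}
Fix $d\geq3$. Take labels $a_1,\ldots,a_d,b_1,\ldots,b_d$, where the $b_i$ conflict with one another, $a_i$ conflicts with $b_i$, and there are no other conflicts between distinct labels. The Salvetti complex $S$ has category $d$. By \cite{GGY}, the number $\TC_r(S)$ is the maximum of
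\[\sum_{s=1}^r|C_s|-\Big|\bigcap_{s=1}^rC_s\Big|\]
over $r$-tuples of label sets of cubes. Each maximal cube has dimension $d$ and omits at most one of the $a_i$. It follows that $\TC_r(S)=rd-\max\{d-r,0\}$. Thus maximality begins exactly at $r=d$.
\end{example}

Further progress must therefore use more of the structure of configuration spaces. For $r\geq3$, Proposition \ref{prop:permute} shows that it would be enough to find a nonzero class of degree $d$ pinned by $\lfloor k/2\rfloor$ labels. Our argument stops at two. Failure of the third pin frees three particles and two vertices, and these need not restore two dimensions.

For $r=2$, no improvement in pinning can suffice on its own.

\begin{proposition}
If two $d$-cubes of $X$ together have a linked label set, then $d\geq\min\{k,m(\graf)\}-1$.
\end{proposition}
\begin{proof}
View the labels as edges of a bipartite graph joining particles to vertices. The given labels span a connected subgraph with at most $2d$ edges and at least $d$ nodes on each side. This subgraph contains all of the particles or all of the vertices, since a missing particle and a missing vertex would give a label conflicting with none of the given ones. Hence $2d\geq d+\min\{k,m(\graf)\}-1$.
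\end{proof}

When this inequality fails, $B$ contains the entire $2d$-dimensional product of the two $d$-skeleta of $X$, so no nonzero cross product of classes of degree $d$ vanishes on $B$. A proof that $\TC_2=2\,\cat$ in general would need a finer invariant of a cube than its set of labels. The positions of the stored particles are a natural candidate.

\end{document}
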